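\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathcal{R}^{Ric>0}}
\newcommand{\RH}{\mathcal{R}^{Ric>0}_{hem}}
\newcommand{\RC}{\mathcal{R}^{core}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\gc}{g_{cyl}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

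\begin{document}

\title{H-space and loop space structures for positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 4$, we prove that connected sum makes the space of Ricci positive metrics on $S^n$ which are round on a hemisphere into a homotopy commutative, homotopy associative $H$-space. Up to weak equivalence the product extends to an action of the little $(n-2)$-discs operad, so the component of the round metric is an $(n-2)$-fold loop space. The same holds for the space of core metrics. This proves a conjecture of Burdick, except for the invertibility of the other path components, and partly answers a question of Walsh and Wraith. The connected sums are formed at the vertices of thin convex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

When a curvature condition survives connected sums in families, the metrics satisfying it on a sphere can be multiplied, and the product constrains the homotopy type of the space they form. This paper constructs such a product in positive Ricci curvature, together with its higher coherences.

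By an $H$-space we mean a space $X$ with a product $X\times X\to X$ and a point $e$ such that multiplication by $e$ on either side is homotopic to the identity. Homotopy associativity and commutativity have their usual meanings. An $m$-fold loop space $\Omega^mY$ is an $H$-space, but being one is a far stronger condition, which is recognised by an action of the operad of little $m$-discs \cite{BV,May}.

Walsh \cite{Wa} showed that for $n\geq3$ the metrics of positive scalar curvature on $S^n$ form an $H$-space in which the round component is an $n$-fold loop space. Further structures of this kind were found by Ebert and Randal-Williams \cite{ERW} and by Frenck \cite{Fr}. Walsh and Wraith \cite{WW} extended the results of \cite{Wa} to metrics for which the sum of the $k$ smallest Ricci eigenvalues is positive, where $2\le k\le n$. They ask whether the space $\RP(S^n)$ of Ricci positive metrics, which is the case $k=1$, is also an $H$-space or an iterated loop space.

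This case is different in kind. By Myers' theorem $\R P^n\,\sharp\,\R P^n$ has no Ricci positive metric, so there is no local connected sum construction. What is available is a construction of Perelman \cite{Pe}, who attached punctured copies of $\mathbb{C}P^2$ to a nearly collapsed sphere with holes, known as a docking station. Burdick \cite{Bu1,Bu2} showed that this works in every dimension $n\geq4$ for summands with \emph{core metrics}, that is, Ricci positive metrics on the complement of a disc with round, strictly convex boundary. The docking station must be chosen after the summands, and it degenerates as their boundaries become less convex. Burdick conjectured in \cite[\S4]{Bu3} that connected sum nevertheless makes the core metrics for $S^n$ into an associative $H$-space which is homotopy equivalent to a loop space.

\begin{definition}
Let $\RH(S^n)\subset\RP(S^n)$ consist of the metrics which agree with the unit round metric on the closed northern hemisphere. Let $\RC(S^n)$ consist of the Ricci positive metrics on the unit disc $D^n$ which agree with the Euclidean metric at all points of $\partial D^n$, and for which $\partial D^n$ is strictly convex. Both spaces carry the smooth topology.
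\end{definition}

Thus we take a round boundary to mean that the induced metric is the standard one. We have also fixed the unit normal, which is harmless by the uniqueness of collars. Our results are the following.
\medskip

\noindent{\bf Theorem A.} {\em For $n\geq4$, the spaces $\RH(S^n)$ and $\RC(S^n)$ are homotopy equivalent. Connected sum makes them homotopy commutative, homotopy associative $H$-spaces, with the round metric as identity element.}
\medskip

\noindent{\bf Corollary B.} {\em For $n\geq4$, the fundamental group of $\RH(S^n)$ at the round metric is abelian and acts trivially on the higher homotopy groups. All Whitehead products at this basepoint vanish.}
\medskip

\noindent{\bf Theorem C.} {\em For $n\geq4$, the space $\RH(S^n)\simeq\RC(S^n)$ is weakly homotopy equivalent to an algebra over the little $(n-2)$-discs operad. The component of the round metric, and also the union of all invertible components, is weakly homotopy equivalent to an $(n-2)$-fold loop space.}
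\medskip

These spaces have a great deal of topology. For $n\geq6$ and $n+j+1\equiv1,2 \pmod 8$, the non-trivial classes in $\pi_j\RP(S^n)$ found in \cite{CSS} come from diffeomorphisms supported in a disc, so they lift to $\RH(S^n)$. For $n\equiv3\pmod4$ and $n\geq7$, the space $\RC(S^n)$ has infinitely many components \cite{Bu3}, as does $\RP(S^n)$ \cite{Wr}.

Two things are not proved here. First, Theorem C gives Burdick's loop space only on the invertible components; see Section \ref{grouplike}. (Our docking stations also differ from his, and we do not compare the two.) Second, the question of Walsh and Wraith is answered for $\RH(S^n)$, and remains open for the whole of $\RP(S^n)$. In \cite{Wa,WW} the product is likewise built on a subspace of metrics with a standard cap, but there the subspace is homotopy equivalent to the whole space.

The main new idea is to use as docking station the graph of a convex function with finitely many conical vertices, and to insert the summands at the vertices. Convexity supplies the curvature bound. Such stations can be nested strictly associatively, and the choices involved in building them are contractible. The cone at a vertex is described by a convex body, the set of slopes of the supporting planes. Different vertices have disjoint bodies, and this is where little discs come from. To receive an arbitrary core, a cone must have a link of very small volume. We arrange this by making the bodies very long in two directions, which leaves $n-2$ directions in which to move them past one another.

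In Section 2 we replace our spaces by a space of metrics on $\R^n$ with conical ends. In Section 3 we show how to change the cone, construct the docking stations, and prove Theorem A. The change of cone is a version for families of the necks of Perelman \cite{Pe}, Colding and Naber \cite{CN} and Burdick \cite{Bu2}. Section 4 contains the proof of Theorem C.

A positive answer to the following would settle the question of Walsh and Wraith.

\begin{question}
Is the inclusion $\RH(S^n)\to\RP(S^n)$ a homotopy equivalence?
\end{question}

\noindent A closed Ricci positive manifold containing a round hemisphere is simply connected \cite{La}. A proof would therefore have to use an argument which fails on $\R P^n$.

\section{Spaces of Ricci positive metrics}

Throughout, $n\geq4$ and all families are continuous. To show that a map is a weak equivalence, we take a family in the target over $D^q$ with a lift over $S^{q-1}$, and deform both until the lift extends over $D^q$. For an inclusion it suffices to deform any compact family into the subspace in such a way that members of the subspace never leave it. If a parameter only has to be sufficiently large or small, locally uniformly over a metrizable parameter space, we choose it continuously using a partition of unity.

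Fix a smooth convex function $\chi:\R\to\R$ with $\chi(s)=2$ for $s\le1$ and $\chi(s)=s$ for $s\geq3$, and put $\chi_\epsilon(s)=\epsilon\chi(s/\epsilon)$.

On $\R^n\setminus\{0\}$ let $t=\log|x|$ and $\gc=dt^2+ds^2_{n-1}$. We identify $S^n$ with $\R^n\cup\{\infty\}$, so that the round metric is $g_{rd}=(\cosh t)^{-2}\gc$, the northern hemisphere is $\{t\geq0\}$, and $D^n=\{t\le0\}$. A metric of the form $e^{-2\psi(t)}\gc$ will be called \emph{radial}, and $z=\psi'$ is its \emph{slope}. Its Ricci eigenvalues are
\[
e^{2\psi}(n-1)z'\qquad\text{and}\qquad e^{2\psi}\bigl((n-2)(1-z^2)+z'\bigr).
\]
So where $|z|<1$, we have $\Ric\geq0$ exactly when $z'\geq0$, and $\Ric>0$ exactly when $z'>0$. A level sphere of $t$ is strictly convex towards the origin exactly when $z<0$.

\begin{definition}
Let $\M$ be the space of metrics on $\R^n$ with $\Ric\geq0$ which are radial on $\{t\geq0\}$, with
\[
\psi(0)=0,\qquad z(0)<0,\qquad -\tfrac12\le z<1 .
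\]
We use the topology of smooth convergence on compact sets. Let $\M^+\subset\M$ be the subspace where $\Ric>0$, and $\M^{con}\subset\M$ the subspace where $z$ is constant on $[0,\infty)$.
\end{definition}

We will use two operations. We may change $z$ on $[0,\infty)$ while keeping its jet at $0$. We may also \emph{shift by} $b$, which means pulling back by the dilation $t\mapsto t+b$ and rescaling to restore $\psi(0)=0$.

\begin{proposition}\label{cones}
The inclusions $\M^{con}\subset\M$ and $\M^+\subset\M$ are weak equivalences.
\end{proposition}

\begin{proof}
Given a compact family in $\M$, choose $\delta>0$ with $z(\delta)<0$ for all its members. Let $\kappa:[0,\infty)\to[0,\delta]$ be smooth and non-decreasing, equal to $t$ near $0$ and constant on $[\delta,\infty)$. Move $z$ linearly to $z\circ\kappa$, and then shift by amounts increasing from $0$ to $\delta$. This deforms the family into $\M^{con}$, and members of $\M^{con}$ stay there.

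For the second inclusion, let $\beta:[0,\infty)\to[0,1)$ vanish to infinite order at $0$ and have $\beta'>0$ elsewhere. Move $z$ linearly to $z+\beta(1-z)$, which has positive derivative for $t>0$, and then shift by a small $\delta>0$. Now $\Ric>0$ on $\{t>-\delta\}$. We spread this positivity inwards by a conformal change, as in \cite{Eh}. For a compactly supported function $v$,
\[
\Ric\bigl((1+\epsilon v)^{-2}g\bigr)=\Ric(g)+\epsilon\bigl((n-2)\nabla^2v+(\Delta v)g\bigr)+O(\epsilon^2).
\]
Choose $v$ supported in the interior of $D^n$ and equal to $e^{\mu x_1}$ on $\{t\le-\delta/2\}$. On that set the coefficient of $\epsilon$ is at least $e^{\mu x_1}(\mu^2|dx_1|^2-C\mu)g$, which is positive if $\mu$ is large. Hence the new metric has $\Ric>0$ everywhere for all sufficiently small $\epsilon>0$. All three deformations preserve $\M^+$.
\end{proof}

The next result is a form of Perelman's gluing theorem \cite{Pe,RW}. We give a proof, modelled on the boundary deformations of \cite{BH}, because we need the relative statement.

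\begin{proposition}\label{cores}
Restriction to $D^n$ is a weak equivalence $\M^+\to\RC(S^n)$.
\end{proposition}

\begin{proof}
Consider a family of core metrics over $D^q$. On $\{-1\le t\le0\}$ write $g=\gc(e^A\,\cdot\,,\cdot)$, where $A$ is a symmetric endomorphism field vanishing at $t=0$. The second fundamental form of the boundary is $\frac12(\partial_tA)^\top$, where $\top$ denotes the part tangent to the sphere. Choose $\sigma\in(0,\frac12)$ smaller than every principal curvature in the family. For a large constant $C$, choose $\psi^+:\R\to\R$ with $\psi^+(0)=0$ whose slope satisfies
\[
z^+(0)=-\sigma,\qquad (z^+)'(0)=C,\qquad (z^+)'>0,\qquad z^+<1 .
\]
Put $A^+=-2\psi^+I$ and write $A^+-A=tk$. At $t=0$ the tensor $k$ is independent of $C$, its tangential part is negative definite, and $\partial_tk=-CI+O(1)$ with a bound independent of $C$.

Let $\zeta$ be a cut-off function equal to $1$ on $[-\frac12,0]$ and to $0$ near $-1$. For small $\eta>0$ and $\tau\in[0,1]$ set
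\[
\nu(t)=\zeta(t)\bigl(\chi_\eta(t+4\eta)-4\eta\bigr),\qquad A_\tau=A+\tau\nu k ,
\]
and let $g_\tau$ be the corresponding metric. For $t\geq-\eta$ we have $\nu=t$, and so $A_\tau=(1-\tau)A+\tau A^+$. The boundary therefore stays round and strictly convex. For $t\le-3\eta$ the metric changes by $O(\eta)$ in $C^2$.

On $[-3\eta,0]$ we have $\nu=O(\eta)$, $0\le\nu'\le1$ and $\nu''\geq0$. The Ricci tensor is affine in the second derivatives of $A$. Where $A=0$, adding $B$ to $\partial_t^2A$ changes it by
\[
-\tfrac12\bigl(B^\top+(\tr B^\top)\,dt^2\bigr).
\]
In our case $B=\tau\nu''k+2\tau\nu'\partial_tk+O(\eta)$. Since $k^\top<0$ and $A_\tau=O(\eta)$, the first term contributes non-negatively when $\eta$ is small. The second contributes at least $\tau\nu'(C-O(1))$. Every other derivative of order at most two changes by $O(\tau\nu')+O(\eta)$, where the first bound is independent of $C$. Thus
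\[
\Ric(g_\tau)\geq\Ric(g)+\bigl(\tau\nu'(C-C_0)-O(\eta)\bigr)\gc
\]
with $C_0$ independent of $C$ and $\eta$. Taking $C>C_0$ and then $\eta$ small gives $\Ric(g_\tau)>0$.

Each $g_1$ extends by $\psi^+$ to an element of $\M^+$. If $g$ comes with an extension by $\psi$, then $g_\tau$ extends by $(1-\tau)\psi+\tau\psi^+$. This is the required deformation of the family and its lift.
\end{proof}

\begin{proposition}\label{hemispheres}
The spaces $\M^+$ and $\RH(S^n)$ are weakly equivalent.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the space of pairs $(b,g)$ where $b>0$ and $g\in\RH(S^n)$ is radial on $\{t\geq-b\}$ with slope at least $-\frac12$. We show that the two natural maps from $\mathcal N$ are weak equivalences.

The first forgets $b$. Take a family in $\RH(S^n)$ over $D^q$ with a lift over $S^{q-1}$. Decrease $b$ to a small constant $\delta$, and move $g$ linearly to $g_{rd}+\zeta(t/\delta)(g-g_{rd})$, where now $\zeta=1$ on $(-\infty,-2]$ and $\zeta=0$ on $[-1,\infty)$. As $g-g_{rd}$ vanishes to infinite order on the equator, the change is $O(\delta)$ in $C^2$. So it preserves $\Ric>0$, and the lifted members remain radial on $\{t\geq-\delta\}$ with small slope on $[-\delta,0]$. At the end every member is round on $\{t\geq-\delta\}$.

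The second map shifts by $-b$. It identifies $\mathcal N$ with the space of pairs $(b,g)$ such that $g\in\M^+$ has slope $\tanh(t-b)$ for $t\geq b$. Given a family in $\M^+$ over $D^q$ with a lift over $S^{q-1}$, extend $b$ to a positive function on $D^q$. Define $z^*$ on $[0,\infty)$ by $z^*(0)=z(0)$ and
\[
(z^*)'=\beta_1z'+\beta_2\cosh^{-2}(t-b)+\gamma\beta_3 .
\]
Here $\beta_1$ and $\beta_2$ are cut-off functions which equal $1$ near $0$ and on $[b,\infty)$ respectively, and are supported in small neighbourhoods of these sets. The function $\beta_3$ is positive on $(0,b)$ and zero elsewhere. The constant $\gamma$ is chosen so that $z^*(b)=0$, and it is positive because $z(0)<0$. Then $(z^*)'>0$, the jets of $z^*$ and $z$ agree at $0$, and $z^*=\tanh(t-b)$ for $t\geq b$. Moving $z$ linearly to $z^*$ is the required deformation.
\end{proof}

\begin{cor}\label{models}
The spaces $\RH(S^n)$ and $\RC(S^n)$ have the homotopy type of CW complexes, and both are weakly equivalent to $\M^{con}$. In particular they are homotopy equivalent.
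\end{cor}

\begin{proof}
Each is an open subset of an affine Fr\'echet space, so it has the homotopy type of a CW complex by \cite{Pa}. Now combine the three propositions with Whitehead's theorem.
\end{proof}

\section{$H$-space structures}

\subsection{Convex cones}
Put $m=n-2$ and write $x=(x',x'')\in\R^m\times\R^2$. For a function $F$ on $\R^n$, let $g_F=g_{eucl}+dF\otimes dF$ be the metric of its graph. If $F$ is convex, then $g_F$ has non-negative sectional curvature wherever $F$ is smooth, by the Gauss equation.

Let $Q=\R^m\times(0,\infty)^2$. For $\omega=(p,\rho,L)\in Q$ define
\[
N_\omega(x)=\sqrt{\rho^2|x'|^2+L^2|x''|^2},\qquad h_\omega(x)=\langle p,x'\rangle+N_\omega(x).
\]
This is the support function of the solid ellipsoid $E_\omega$ with centre $(p,0)$ and semi-axes $\rho$ and $L$. The projection of $E_\omega$ to $\R^m$ is the closed ball $B_\omega$ with centre $p$ and radius $\rho$, which we call the \emph{shadow} of $\omega$. The graph of $h_\omega$ is a convex cone. Set
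\[
r_\omega=\sqrt{|x|^2+h_\omega^2},\qquad K_\omega=\{r_\omega\le1\}.
\]
In the coordinates $(r_\omega,x/|x|)$, the metric $g_\omega:=g_{h_\omega}$ is $dr_\omega^2+r_\omega^2k_\omega$, where $k_\omega$ is a metric on $S^{n-1}$.

\begin{lemma}\label{links}
We have $\Ric(k_\omega)>(n-2)k_\omega$. For fixed $p$ and $\rho$, the volume of $k_\omega$ has negative derivative with respect to $L$, and tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The metric $k_\omega$ is induced on the intersection of the graph with the unit sphere $S^n\subset\R^{n+1}$. The Hessian of $h_\omega$ is positive definite transverse to the rays, so this hypersurface of $S^n$ is strictly convex. Its sectional curvatures therefore exceed $1$.

Since $\partial_Lh_\omega\geq0$, with strict inequality where $x''\neq0$, the hypersurface moves towards its convex side as $L$ increases. The first variation formula gives $\partial_L\vol(k_\omega)<0$. Finally,
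\[
\vol(k_\omega)=n\int_{K_\omega}\sqrt{1+|\nabla h_\omega|^2}\,dx .
\]
On $K_\omega$ we have $|x'|\le1$ and $|x''|\le(1+|p|)/L$, while $|\nabla h_\omega|\le|p|+\rho+L$. Because $x''$ has two components, the integral is $O(1/L)$.
\end{proof}

Let $\A$ be the space of pairs $(\omega,g)$, where $g$ is a smooth metric on $\R^n$ with $\Ric\geq0$ which equals $g_\omega$ outside $K_\omega$. Let $\E$ be the space of triples $(\lambda,\omega,g)$, where $\lambda\in(0,1]$ and $g$ is a smooth metric on $\R^n$ with $\Ric\geq0$ which satisfies
\[
g=dr^2+r^2\lambda^2k_\omega\qquad\text{for } r=|x|\geq1 .
\]
Let $\beta$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The diffeomorphisms
\[
x\longmapsto\Bigl(1+\bigl(r_\omega(x)/|x|-1\bigr)\beta(r_\omega(x))\Bigr)x
\]
identify $\A$ with the subspace $\{\lambda=1\}$ of $\E$.

For $\omega_0=(0,\sqrt3,\sqrt3)$ we have $k_{\omega_0}=\frac14ds^2_{n-1}$. With $c=\lambda/2$, the substitution $r=e^{ct}$ turns $dr^2+c^2r^2ds^2_{n-1}$ into $c^2e^{2ct}\gc$, which has constant slope $-c$. Extending the substitution radially over $D^n$, continuously in $c$, and rescaling, we obtain a homeomorphism
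\begin{equation}\label{round}
\{\omega=\omega_0\}\subset\E\quad\cong\quad\M^{con}.
\end{equation}

\subsection{Changing the cone}
The following lemma says that the link at infinity may be changed freely, provided that its volume decreases. The curvature computation is essentially that of \cite{CN}.

\begin{lemma}[Neck lemma]\label{neck}
Let $(\lambda,\omega,g)$ be a family in $\E$ over a locally compact metrizable space. Let $(\lambda_s,\omega_s)$, $s\in[0,1]$, be a family of smooth paths in $(0,1]\times Q$ starting at $(\lambda,\omega)$, and suppose that the volume of $k_s=\lambda_s^2k_{\omega_s}$ has negative derivative. Then the family can be deformed in $\E$ so that its first two components are at first stationary and then follow these paths.
\end{lemma}

\begin{proof}
Put $a(s)=(\vol k_s/\vol k_0)^{1/(n-1)}$, so that $a(0)=1$ and $a'<0$. By Moser's argument \cite{Mo} there are diffeomorphisms $\phi_s$ of $S^{n-1}$, with $\phi_0=\mathrm{id}$, such that the volume form of $\gamma_s=a(s)^{-2}\phi_s^*k_s$ is independent of $s$. Generating $\phi_s$ by gradients of solutions of the Poisson equation makes this construction continuous in the parameters. By Lemma \ref{links},
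\begin{equation}\label{margin}
\Ric(\gamma_s)>(n-2)a(s)^2\gamma_s .
\end{equation}

Let $\sigma:\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $\tau\in[0,1]$ and large $T$, put $s=\tau\sigma(T^{-1}\log r)$ and replace $g$ on $\{r\geq1\}$ by
\[
G=a(s)^{-2}dr^2+r^2\gamma_s .
\]
A dot denotes $d/d\log r$, so $0\le\dot s\le C/T$ and $|\ddot s|\le C/T$. Let $v$ be radial arc length. Then $r_v=a$ and $r_{vv}=aa'\dot s/r$. The shape operator of a level sphere is $(a/r)I+B$, where
\[
B=\frac{a\dot s}{2r}\,\gamma_s^{-1}\partial_s\gamma_s
\]
is trace free. For a unit vector $X$ tangent to the level sphere, the Riccati, Codazzi and Gauss equations give
\begin{align*}
r^2\Ric(\partial_v,\partial_v)&=-(n-1)aa'\dot s-r^2|B|^2\ \geq\ c\dot s-C\dot s^2,\\
r^2|\Ric(\partial_v,X)|&=r^2|(\operatorname{div}B)(X)|\ \le\ C\dot s,\\
r^2\Ric(X,X)&=\Ric_{\gamma_s}(rX,rX)-(n-2)a^2-aa'\dot s\\
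&\qquad-r^2\bigl\langle(\partial_vB+(n-1)\tfrac arB)X,X\bigr\rangle\ \geq\ c-C(\dot s+|\ddot s|).
\end{align*}
The last line uses \eqref{margin}. The positive constants $c$ and $C$ are independent of $\tau$ and $T$, and are locally uniform in the parameters. For large $T$ the two diagonal terms are at least $c\dot s/2$ and $c/2$, and their product dominates $C^2\dot s^2$. Hence $\Ric(G)\geq0$. We choose such a $T$ continuously.

Now push the metric forward by the diffeomorphism $(r,\theta)\mapsto(r,\phi_s(\theta))$, which is the identity for $r$ near $1$, and multiply it by $a(\tau)^2$. The result equals $dr^2+r^2k_\tau$ for $r\geq e^T$. Pulling back by $x\mapsto e^Tx$ and multiplying by $e^{-2T}$ gives an element of $\E$ over $(\lambda_\tau,\omega_\tau)$. For $\tau=0$ this element is $g$, dilated and rescaled. It is joined to $g$ by letting the dilation factor decrease to $1$.
\end{proof}

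Let $\mathbb B\subset\R^m$ be the open unit ball, and let $\Gamma$ be the contractible group of maps $u(\xi)=b+\varrho\xi$ of $\R^m$ with $\varrho>0$. For $u\in\Gamma$ put
\[
Q_u=\{\omega\in Q: B_\omega\subset u(\mathbb B)\}.
\]
This is a convex subset of $Q$. The action $u\cdot(p,\rho,L)=(u(p),\varrho\rho,L)$ identifies $Q_1$ with $Q_u$.

\begin{definition}
Let $\X$ be the space of continuous maps $u\mapsto(\omega(u),g(u))$ from $\Gamma$ to $\A$ such that $\omega(u)\in Q_u$ for all $u$, with the compact-open topology.
\end{definition}

An element of $\X$ records a metric for every possible location and size of the shadow. Shrinking a shadow requires a neck, and passing to $\X$ allows us to insert all such necks in advance. This device is suggested by the description of little disc algebras as locally constant algebras on discs \cite[\S5.4.5]{Lu}.

\begin{proposition}\label{X}
The space $\X$ is weakly equivalent to $\M^{con}$.
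\end{proposition}

\begin{proof}
Let $\X'\subset\Map(\Gamma,\E)$ be defined by the condition $\omega(u)\in Q_u$ alone, so that $\X$ is the subspace of $\X'$ where $\lambda=1$. We claim that both inclusions $\X\subset\X'\subset\Map(\Gamma,\E)$ are weak equivalences. A family of maps over $D^q$ is a family in $\E$ over $D^q\times\Gamma$, to which Lemma \ref{neck} applies.

For $\X'\subset\Map(\Gamma,\E)$, move $\omega$ linearly to $u\cdot(0,\frac12,1)\in Q_u$, and put $\lambda_s=e^{-Ns}\lambda$. Here $N$ is a function on $D^q\times\Gamma$, chosen large enough to make the volume decrease. As $Q_u$ is convex, members of $\X'$ stay in $\X'$.

For $\X\subset\X'$, keep $p$ and $\rho$ fixed and put $\lambda_s=\lambda^{1-s}$. By Lemma \ref{links} there is a unique smooth path $L_s$ with
\[
\vol\bigl(\lambda_s^2k_{(p,\rho,L_s)}\bigr)=e^{-s}\vol(\lambda^2k_\omega).
\]
This deforms the family into $\X$, and members of $\X$ stay there.

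Evaluation at $1\in\Gamma$ is a homotopy equivalence $\Map(\Gamma,\E)\to\E$. Finally, moving $\omega$ linearly to $\omega_0$ while $\lambda$ decreases rapidly shows that $\{\omega=\omega_0\}\subset\E$ is a weak equivalence. Now apply \eqref{round}.
\end{proof}

\subsection{Docking stations}

\begin{definition}
Let $j\geq0$, and let $\omega_1,\dots,\omega_j\in Q$ have pairwise disjoint shadows. A \emph{station} with these \emph{inputs} and with \emph{output} $\omega\in Q$ consists of a convex function $F:\R^n\to\R$ and maps $\iota_i(x)=x_i+\epsilon_ix$, with $\epsilon_i>0$, such that:
\begin{enumerate}
\item[(i)] the sets $\iota_i(K_{\omega_i})$ lie in $K_\omega$ and have disjoint interiors;
\item[(ii)] $F(x)=F(x_i)+h_{\omega_i}(x-x_i)$ on $\iota_i(K_{\omega_i})$;
\item[(iii)] $F=h_\omega$ outside $K_\omega$, and $F$ is smooth away from the \emph{vertices} $x_i$.
\end{enumerate}
Stations are topologised by convergence of the finite dimensional data, together with smooth convergence of $F$ on compact sets avoiding the vertices.
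\end{definition}

A station takes elements $(\omega_i,g_i)\in\A$ to the element $(\omega,g)\in\A$ given by
\begin{equation}\label{sum}
g=\begin{cases}\epsilon_i^2\,(\iota_i)_*g_i&\text{on }\iota_i(K_{\omega_i}),\\ g_F&\text{elsewhere.}\end{cases}
\end{equation}
Away from the vertices this equals $g_F+\sum_i\epsilon_i^2(\iota_i)_*(g_i-g_{\omega_i})$. So $g$ is smooth and depends continuously on all the data, and it has $\Ric\geq0$. This is our connected sum.

Stations can also be nested. If $F_i$ is a station with output $\omega_i$, we replace $F$ on $\iota_i(K_{\omega_i})$ by $F(x_i)+\epsilon_iF_i\circ\iota_i^{-1}$, and compose the affine maps. The new function is locally convex, hence convex, and we obtain a station. Nesting is strictly associative and compatible with \eqref{sum}. The station with $F=h_\omega$ and $\iota_1=\mathrm{id}$ is an identity.

\begin{lemma}[Station lemma]\label{station}
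Over a locally compact metrizable space, let $U$ be a family of open balls in $\R^m$, and let $\omega_1,\dots,\omega_j$ be families in $Q$ whose shadows are pairwise disjoint and contained in $U$. Then there is a family of stations with these inputs whose output has shadow in $U$. Any two such families are homotopic.
\end{lemma}

\begin{proof}
We abbreviate $h_{\omega_i}$, $E_{\omega_i}$, $B_{\omega_i}$ to $h_i$, $E_i$, $B_i$. All outputs below have shadow in $U$.
\smallskip

\noindent{\it Step 1.} Call $(F,x_1,\dots,x_j)$ a \emph{loose} station if $F$ is convex, is smooth away from the $x_i$, has the form (ii) near each $x_i$, and equals $h_\omega$ outside some compact set. In a family we require the neighbourhoods and the compact set to be locally uniform. A loose family becomes a family of stations if we replace $F$ by $\kappa F(\cdot/\kappa)$ for small $\kappa>0$ and then choose small $\epsilon_i$. For an actual family of stations, $\kappa$ can be decreased from $1$, and the $\epsilon_i$ decreased with it or faster, through stations. It therefore suffices to prove the lemma for loose stations.
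\smallskip

\noindent{\it Step 2.} A \emph{frame} consists of $\omega\in Q$ with $B_\omega\subset U$, points $x_i\in\R^n$ and heights $w_i\in\R$, such that for all $i$ and all $l\neq i$:
\[
\text{(a) } E_i\subset\operatorname{int}E_\omega,\qquad
\text{(b) } w_i>w_l+h_l(x_i-x_l),\qquad
\text{(c) } w_i>h_\omega(x_i).
\]
We show that every family of frames is realised by loose stations with $F(x_i)=w_i$. Let $M_\epsilon$ be the convolution of the maximum function on $\R^{j+1}$ with an even probability density supported in $[-\epsilon,\epsilon]^{j+1}$. It is smooth, convex and non-decreasing in each variable. It equals one of its arguments wherever that argument exceeds all others by $2\epsilon$. Put
\[
F=M_\epsilon\bigl(\langle p,x'\rangle+\chi_\epsilon(N_\omega),\ w_1+h_1(x-x_1),\ \dots,\ w_j+h_j(x-x_j)\bigr).
\]
This function is convex and is smooth away from the $x_i$. For small $\epsilon$, conditions (b) and (c) show that it equals $w_i+h_i(x-x_i)$ near $x_i$. By (a) it equals $h_\omega$ outside a compact set.

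Two loose families realising the same frames are joined by linear interpolation of the functions $F$.
\smallskip

\noindent{\it Step 3.} Families of frames exist and are unique up to homotopy. Indeed, the pairs $(p,\rho)$ for which $B_\omega\subset U$ and every $B_i$ lies in the interior of $B_\omega$ form a non-empty convex set. For such a pair, (a) holds for all large $L$, and it persists when $L$ increases.

The set of $(x_i,w_i)_{i\le j}$ satisfying (b) is convex, because the $h_l$ are convex. To see that it is non-empty, write $\omega_i=(p_i,\rho_i,L_i)$ and take
\[
x_i=(p_i,0),\qquad w_i=\tfrac12\bigl(|p_i|^2-\rho_i^2\bigr),
\]
as in the construction of power diagrams \cite{Au}. With $d=|p_i-p_l|>\rho_i+\rho_l$ we find
\[
w_i-w_l-h_l(x_i-x_l)=\tfrac12\bigl((d-\rho_l)^2-\rho_i^2\bigr)>0 .
\]
Lastly, (c) is achieved by adding the same large constant to all the $w_i$, which does not affect (b).

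This proves existence. To join two families of frames, first raise the heights far enough for (c) to hold throughout what follows. Then increase $L$ sufficiently in both families, and interpolate linearly.
\smallskip

\noindent{\it Step 4.} It remains to deform an arbitrary loose family until $(\omega,x_i,F(x_i))$ is a frame. The subdifferential of $F$ at $x_i$ is $E_i$. Since $F$ is convex and equals $h_\omega$ at infinity, we have $F\geq h_\omega$, and all subgradients of $F$ lie in $E_\omega$. In particular $E_i\subset E_\omega$.

Condition (b) holds automatically. Indeed, convexity gives $F(x_i)\geq F(x_l)+h_l(x_i-x_l)$. If equality held, some $\xi\in E_l$ would be a subgradient at $x_i$ as well as at $x_l$. This is impossible, since $E_i$ and $E_l$ have disjoint shadows.

Choose $R$ with $N_\omega(x_i)<R$ for all $i$, and for small $\eta>0$ put
\[
F_s=F+s\eta\,\chi_R(N_\omega),\qquad s\in[0,1].
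\]
The added term is smooth, convex, and equal to the constant $2s\eta R$ near the vertices. So $F_s$ is a loose station with the same inputs and with output $\omega(s)=(p,(1+s\eta)\rho,(1+s\eta)L)$. Its shadow lies in $U$ if $\eta$ is small. For $s=1$ condition (a) is clear, and (c) holds because
\[
F_1(x_i)\geq h_\omega(x_i)+2\eta R>h_\omega(x_i)+\eta N_\omega(x_i)=h_{\omega(1)}(x_i).\qedhere
\]
\end{proof}

\subsection{The product}
Let $\D_m(j)$ be the space of tuples $c=(c_1,\dots,c_j)\in\Gamma^j$ such that the balls $c_i(\mathbb B)$ are disjoint and contained in $\mathbb B$. It is homotopy equivalent to the configuration space of $j$ points in $\R^m$. As $m\geq2$, it is path connected.

\begin{definition}\label{operation}
A \emph{$j$-fold operation} over $c\in\D_m(j)$ is a continuous rule $S$ which assigns to every $u\in\Gamma$ and every choice of $\omega_i\in Q_{uc_i}$ a station $S(u;\omega_1,\dots,\omega_j)$ with inputs $\omega_i$ and output in $Q_u$. Let $\Op(j)$ be the space of pairs $(c,S)$. We use the compact-open topology, after identifying the domain of $S$ with $\Gamma\times Q_1^j$.
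\end{definition}

An operation acts on $a_1,\dots,a_j\in\X$ as follows. Given $u$, write $a_i(uc_i)=(\omega_i,g_i)$, and apply the station $S(u;\omega_1,\dots,\omega_j)$ to these elements by \eqref{sum}. As $u$ varies we obtain an element of $\X$. This defines a map
\begin{equation}\label{action}
\Op(j)\times\X^j\longrightarrow\X .
\end{equation}

Operations can be composed. Let $(c,S)\in\Op(j)$ and $(c^i,S^i)\in\Op(j_i)$. The composite lies over the configuration $(c_ic^i_l)_{i,l}$. To evaluate it at $u$ and inputs $\omega_{il}\in Q_{uc_ic_l^i}$, first form the stations $S^i(uc_i;\omega_{i1},\dots,\omega_{ij_i})$, with outputs $\omega_i\in Q_{uc_i}$. Then nest them in $S(u;\omega_1,\dots,\omega_j)$. Composition and the map \eqref{action} are continuous, because the domains of our rules are locally compact. By the corresponding properties of stations, composition is associative and compatible with \eqref{action}. The identity stations give an identity $1\in\Op(1)$.

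\begin{proposition}\label{weak}
The projection $\pi:\Op(j)\to\D_m(j)$ is a weak equivalence for every $j\geq0$.
\end{proposition}

\begin{proof}
The existence part of Lemma \ref{station}, over $\D_m(j)\times\Gamma\times Q_1^j$ and with $U=u(\mathbb B)$, gives a section $s$ of $\pi$. Thus $\pi$ is surjective on homotopy groups and on components. For any $f:S^q\to\Op(j)$, the uniqueness part over $S^q\times\Gamma\times Q_1^j$ gives a homotopy from $f$ to $s\pi f$. So $f$ is null-homotopic whenever $\pi f$ is, which gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\mu\in\Op(2)$ and $e\in\Op(0)$. By \eqref{action} they define a product on $\X$ and a point of $\X$. Each $\Op(j)$ is path connected by Proposition \ref{weak}. Paths from $\mu(e,1)$ and $\mu(1,e)$ to $1$ show that $e$ is a homotopy identity. A path from $\mu(\mu,1)$ to $\mu(1,\mu)$ gives homotopy associativity, and a path from $\mu$ to its transpose gives homotopy commutativity. The realisation of the singular complex of $\X$ inherits this structure. By Proposition \ref{X} and Corollary \ref{models}, it is homotopy equivalent to $\RH(S^n)$ and to $\RC(S^n)$.

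It remains to locate the identity. The value of $e$ at $1\in\Gamma$ is $(\omega,g_F)$ for a station $F$ without vertices. By Lemma \ref{station}, it is joined in $\A$ to such a pair with $\omega=\omega_0$ and $F$ rotationally symmetric. The corresponding element of $\M$ is $O(n)$-invariant. After a radial isotopy supported in $D^n$, it has the form $e^{-2\psi}\gc$ for all $t$. Linear interpolation of $\psi$ joins it within $\M$ to a shifted round metric. Hence the identity lies in the component of $g_{rd}$.
\end{proof}

\begin{proof}[Proof of Corollary B]
These assertions hold at the identity of any $H$-space.
\end{proof}

\section{Loop space structures}

\subsection{The operad of little discs}
With composition $(c_i),(c^i_l)\mapsto(c_ic^i_l)$ and the permutation actions, the spaces $\D_m(j)$ form the operad $\D_m$ of little $m$-discs. We use the recognition principle in the following form.

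\begin{theorem}[Boardman and Vogt \cite{BV}, May \cite{May}]\label{BVM}
Let $m\geq2$, and let $\Op\to\D_m$ be a map of topological operads which is a weak equivalence in each arity. Then every $\Op$-space is weakly equivalent to a $\D_m$-space. If its path components form a group, it is weakly equivalent to an $m$-fold loop space.
\end{theorem}

The symmetric groups act freely on $\Op(j)$, since they do so on $\D_m(j)$. After passing to singular complexes, the first assertion is therefore an instance of the invariance of algebras under weak equivalences of $\Sigma$-cofibrant operads \cite[Theorem 4.4]{BM}. In particular $\Op(0)$ need not be a point.

\subsection{The operad action}
The composition defined after Definition \ref{operation} is associative and unital, and it is equivariant for relabelling of the inputs. Hence the spaces $\Op(j)$ form an operad, the maps \eqref{action} make $\X$ a $\Op$-space, and $\pi:\Op\to\D_{n-2}$ is a map of operads.

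\begin{proof}[Proof of Theorem C]
By Proposition \ref{weak} and Theorem \ref{BVM}, the space $\X$ is weakly equivalent to a $\D_{n-2}$-space. By Proposition \ref{X} and Corollary \ref{models}, so are $\RH(S^n)$ and $\RC(S^n)$.

Since $\Op(j)$ is path connected, every $j$-fold operation induces the $j$-fold product of the commutative monoid $\pi_0(\X)$. The identity component and the union of the invertible components are therefore $\Op$-subspaces. In each of them the components form a group, so the second part of Theorem \ref{BVM} applies. The identity component corresponds to that of the round metric by Theorem A.
\end{proof}

\subsection{The grouplike condition}\label{grouplike}
Theorem C shows that the whole of $\RC(S^n)$, with our product, is equivalent to a loop space if and only if the monoid $\pi_0\RC(S^n)$ is a group. In that case it is automatically an $(n-2)$-fold loop space. What remains of Burdick's conjecture is thus a question about single metrics: given a core metric, is there another whose connected sum with it is isotopic to the standard one? The natural candidate is the mirror image, but we cannot prove that it is an inverse. The corresponding problem for positive scalar curvature and for $k$-positive Ricci curvature is raised in \cite{Wa,WW}.

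\end{document}
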